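\documentclass[reprint,onecolumn,amsmath,amssymb,aps,pra,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Optimal ratchet-mediated resetting: Maximal current, minimal work, and exact solution over all potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Brownian particle on a ring that is reset by a potential, which is activated at a constant rate and removed when the particle first reaches its minimum. The current and efficiency of this ratchet have been studied for sawtooth potentials. We optimise over all potentials and obtain the exact maximal current for every input power and ring length. The optimum is approached by a thin wall next to the resetting point together with a single hump, which we give explicitly. Unlike the sawtooth current, the maximal current stays finite as the power tends to zero. We prove that the efficiency is below one for all concave potentials, including every sawtooth, but is unbounded in general. We also derive an elementary formula for the minimal work per step, accurate to a few $k_BT$ uniformly in all parameters. It shows that, for a fixed work per step above $k_BT$, the optimal speed grows logarithmically with the resetting rate, whereas the speed of a sawtooth ratchet stays bounded.
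\end{abstract}

\maketitle

\section{Introduction}

Stochastic resetting drives a diffusing particle into a non-equilibrium steady state and can shorten its search for a target \cite{evans2011,evans2020}. In the laboratory, a reset takes time and consumes energy \cite{talfriedman2020}. This has motivated models in which an external potential carries out the return \cite{gupta2021}, and studies of the work done in switching that potential \cite{gupta2022,olsen2024}.

Faster returns cost more work, and the resulting trade-off has been analysed for several families of traps. Pal \textit{et al.}\ \cite{pal2023} derived it for a linear trap and compared it numerically with other power laws. Singh \cite{singh2024} obtained the Pareto front within the power-law family. More recent studies treat time-dependent harmonic traps \cite{goerlich2026} and linear traps between two targets \cite{chen2026}. In a separate line of work, the shape of a potential is optimised to shorten a first passage, without accounting for the switching work \cite{palyulin2012,kusmierz2017,chupeau2020}.

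When the potential is periodic and asymmetric, resetting also produces directed motion \cite{ghosh2023}, as in other Brownian motors \cite{reimann2002}. The closest work to ours is that of Roberts, Sezik and Lardet \cite{roberts2024}, who introduced the model studied below and solved it for a sawtooth potential. They showed that the current is at most half the resetting rate, a value reached only at infinite power. They also defined an efficiency, reported that it lies between zero and one, and found a limit in which it tends to one. Their optimisation concerns the height and apex of the sawtooth. It leaves open how much current a given power can sustain when the shape is free.

In this paper, we answer that question exactly. The current is neither a convex nor an obviously concave functional of the potential, so stationarity conditions alone do not identify the optimum. The key step is a comparison showing that every potential is outperformed by one with a thin reflecting wall beside the resetting point. With the wall in place, the problem becomes convex and can be solved by quadratures. To our knowledge, the trade-off between current and power over all shapes has not previously been determined for a resetting ratchet.

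We define the model in Section~\ref{sec:model} and solve its steady state for an arbitrary potential in Section~\ref{sec:densities}. Section~\ref{sec:potential} constructs the optimal potential. Our main result, the maximal current in Eq.~(\ref{eq:front}), follows in Section~\ref{sec:current}. Section~\ref{sec:efficiency} treats the work and efficiency, and Section~\ref{sec:conclusion} concludes. All results are analytic, and the longer proofs are given in the appendices.

\section{Model}\label{sec:model}

An overdamped particle with diffusion constant $D_0$ and unit friction moves on a ring of length $L$. It diffuses freely until a potential $V$ is activated, which happens at rate $r$. The potential stays on until the particle first reaches the origin, from either side, and free diffusion then resumes \cite{roberts2024}. We measure lengths in units of $\sigma=\sqrt{D_0/r}$, times in units of $1/r$, and energies in units of $D_0=k_BT$. The diffusion and resetting phases then obey
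\begin{equation}
\dot x_D=\sqrt2\,\xi(t),\qquad \dot x_R=-V'(x_R)+\sqrt2\,\xi(t),
\end{equation}
where $\xi$ is unit Gaussian white noise. Apart from $V$, the only parameter is $\ell=L/\sigma$. We write $\lambda=\ell/2$.

We call $V$ \textit{admissible} if it is Lipschitz continuous on $[0,\ell]$ and
\begin{equation}
V(x)\ge0,\qquad V(0)=V(\ell)=0 .
\end{equation}
This says that the resetting point is a minimum of the potential, as in Ref.~\cite{roberts2024}. Without that condition, one could lower $V$ by any constant outside a small neighbourhood of the origin, and so reduce the work without limit at almost no change in the dynamics. The sawtooth of height $\kappa$ with apex at $\delta\ell$ is admissible for $0<\delta<1$. The ``ideal'' sawtooth of Ref.~\cite{roberts2024} is its limit $\delta\to0$.

Activating the potential when the particle is at $x$ costs work $V(x)$, and removing it at the origin costs nothing. Let $\dot E$ be the resulting mean input power and $J$ the steady-state current. Reflecting $V$ reverses $J$, so it suffices to consider $J>0$. We use the efficiency $\eta$ of Ref.~\cite{roberts2024}, together with the work $w$ per step, a step being a net advance by one period:
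\begin{equation}
\eta=\frac{(\ell J)^2}{\dot E},\qquad w=\frac{\dot E}{J}.
\end{equation}
Our aim is to find, for every power budget $\Pi>0$,
\begin{equation}
J_{\max}(\Pi)=\sup\{J:\ V\text{ admissible},\ \dot E\le\Pi\}.
\end{equation}

\section{Probability densities}\label{sec:densities}

Every diffusion phase starts at the origin, so the shape of its steady-state density does not depend on $V$. This density is $p_D\rho(x)$, where $p_D$ is the probability of being in the diffusion phase and \cite{roberts2024}
\begin{equation}\label{eq:rho}
\rho(x)=\frac{\cosh(x-\lambda)}{2\sinh\lambda},\qquad
F(x)=\int_0^x dy\,\rho(y)=\frac12+\frac{\sinh(x-\lambda)}{2\sinh\lambda}.
\end{equation}
We will often use $\rho'=F-\frac12$ and $\int_0^\ell dx\,F=\lambda$.

Write the resetting-phase density as $p_DP(x)$ and its current as $p_Dj(x)$, so that $j=-P'-V'P$. The stationary Fokker--Planck equation is $j'=\rho$, with $P(0)=P(\ell)=0$. Hence $j=F-q$, where $q=-j(0)$ is the probability that a resetting phase ends at $x=0$ rather than at $x=\ell$. Integrating $(Pe^V)'=-je^V$ gives
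\begin{equation}\label{eq:P}
P(x)=e^{-V(x)}\int_x^\ell dy\,[F(y)-q]e^{V(y)}=e^{-V(x)}\int_0^x dy\,[q-F(y)]e^{V(y)},
\qquad
q=\frac{\int_0^\ell dx\,Fe^V}{\int_0^\ell dx\,e^V}.
\end{equation}
Since $F$ is increasing, the two forms together show that $P\ge0$. The mean return time and mean work per cycle are
\begin{equation}
T=\int_0^\ell dx\,P,\qquad W=\int_0^\ell dx\,\rho V .
\end{equation}
Normalisation gives $p_D=1/(1+T)$. Adding the currents of the two phases gives $J=p_D(-\rho'+F-q)$. Therefore
\begin{equation}\label{eq:JE}
J=\frac{1-2q}{2(1+T)},\qquad \dot E=\frac{W}{1+T},\qquad w=\frac{2W}{1-2q}.
\end{equation}
These expressions extend the sawtooth solution of Ref.~\cite{roberts2024} to every admissible potential.

\section{Optimal potential}\label{sec:potential}

A barrier of height $H$ and width $\epsilon$ adds work of order $\epsilon H$, but its weight in the integrals defining $q$ is of order $\epsilon e^H/H$. A thin barrier can thus be almost impenetrable and almost free. Placed just to the right of the origin, it forces every return to end at $x=\ell$.

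Accordingly, we define a \textit{profile} as a Lipschitz function $U\ge0$ on $[0,\ell]$ with $U(\ell)=0$, understood to be preceded by a reflecting wall at $x=0^+$. We allow $U(0)>0$. Setting $q=0$ in the first form of $P$ gives the return time and work of a profile,
\begin{equation}\label{eq:functionals}
\cT[U]=\int_0^\ell dy\int_0^y dz\,F(y)e^{U(y)-U(z)},\qquad \cW[U]=\int_0^\ell dx\,\rho U .
\end{equation}
Its current is $1/[2(1+\cT)]$, its power is $\cW/(1+\cT)$, and its work per step is $2\cW$. Appendix~\ref{app:wall} shows that admissible potentials approach these values arbitrarily closely.

It is not obvious that the wall belongs at the origin. Moving it to the right lets some particles fall back, but also shortens the return of the others. The following comparison, proved in Appendix~\ref{app:comparison}, settles this competition. \textit{For every admissible $V$ with $J>0$, there is a profile $U$ such that}
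\begin{equation}\label{eq:comparison}
\frac1J>2\,(1+\cT[U]),\qquad w\ge2\,\cW[U].
\end{equation}
The profile therefore takes less time per step and no more work per step. It is obtained by translating $V$ so that the point where $j$ vanishes lies at the origin.

It remains to optimise over profiles. For a multiplier $\mu>0$, let
\begin{equation}\label{eq:Phi}
\Phi(\mu)=\min_U\big(\cT[U]+\mu\cW[U]\big).
\end{equation}
For any profile, define
\begin{equation}\label{eq:AB}
A(x)=\int_0^x dz\,e^{-U},\qquad B(x)=\int_x^\ell dy\,Fe^{U},\qquad g=Ae^U,\qquad P=Be^{-U},\qquad s=\mu\rho+Fg-P .
\end{equation}
Here $-g$ is the gradient of the mean first-passage time, $\cT=\int_0^\ell dx\,Fg$, and
\begin{equation}\label{eq:gprime}
g'=1+U'g,\qquad P'=-F-U'P .
\end{equation}
The first relation allows a potential to be reconstructed from its first-passage time, as discussed in Ref.~\cite{keidar2026}.

Suppose that $U$ satisfies
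\begin{equation}\label{eq:KKT}
s\ge0,\qquad sU=0\qquad\text{on }[0,\ell].
\end{equation}
Let $\tilde U=U+\Delta$ be any other profile. Inserting $e^{\Delta(y)-\Delta(z)}\ge1+\Delta(y)-\Delta(z)$ into Eq.~(\ref{eq:functionals}) gives
\begin{equation}
\big(\cT+\mu\cW\big)[\tilde U]-\big(\cT+\mu\cW\big)[U]\ \ge\ \int_0^\ell dx\,s\Delta=\int_0^\ell dx\,s\tilde U\ \ge\ 0 .
\end{equation}
Equality requires $\Delta$ to be constant, and hence zero because $\Delta(\ell)=0$. A solution of Eq.~(\ref{eq:KKT}) is thus the unique global minimiser. Appendix~\ref{app:shape} proves that a solution $U_\mu$ exists and depends continuously on $\mu$.

Testing $U=0$ in Eq.~(\ref{eq:KKT}), we see that $U_\mu$ vanishes identically if and only if $\mu\ge\mu_c$, where
\begin{equation}\label{eq:muc}
\mu_c=\max_{0\le x\le\ell}\frac{\int_x^\ell dy\,F(y)-xF(x)}{\rho(x)} .
\end{equation}
For $\mu<\mu_c$, Appendix~\ref{app:shape} shows that $U_\mu$ is a single hump. It is positive between two points $0\le x_1<x_2<\ell$, vanishes outside $[x_1,x_2]$, and has its only peak in $(0,\lambda)$.

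On the hump, $s=0$ reads $(AB)'=\mu\rho$. Hence $gP=AB=\mu(F-F_0)$ for a constant $F_0$, and $s=0$ becomes the quadratic equation $Fg^2+\mu\rho g=\mu(F-F_0)$. Solving it and integrating Eq.~(\ref{eq:gprime}), we obtain for $x_1<x<x_2$
\begin{equation}\label{eq:optimal}
g(x)=\frac{2(F-F_0)}{\rho+\sqrt{\rho^2+4F(F-F_0)/\mu}},\qquad
U_\mu(x)=\ln\frac{g(x)}{g(x_2)}+\int_x^{x_2}\frac{dy}{g(y)} .
\end{equation}
Outside the hump, $g=x$ for $x\le x_1$ and $g=g(x_2)+x-x_2$ for $x\ge x_2$. Continuity gives the matching conditions
\begin{subequations}\label{eq:matching}
\begin{gather}
\mu\,[F(x_2)-F_0]=g(x_2)\int_{x_2}^\ell dy\,F(y),\\
\text{either}\quad x_1=F_0=0,\qquad\text{or}\quad x_1>0,\quad g(x_1)=x_1,\quad U_\mu(x_1)=0 .
\end{gather}
\end{subequations}
They have exactly one solution for which $g$ and $U_\mu$ are positive on $(x_1,x_2)$, see Appendix~\ref{app:shape}. The optimal return time $\cT_\mu=\int_0^\ell dx\,Fg$ and work $\cW_\mu=\int_0^\ell dx\,\rho U_\mu$ are thereby given by quadratures, and $\Phi=\cT_\mu+\mu\cW_\mu$.

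\section{Current}\label{sec:current}

We now return to general potentials. Equations~(\ref{eq:comparison}) and (\ref{eq:Phi}) give $1/J+\mu w>2[1+\Phi(\mu)]$. Multiplying by $J$, we find that every admissible potential obeys
\begin{equation}\label{eq:bound}
J<\frac{1+\mu\dot E}{2\,[1+\Phi(\mu)]}\qquad\text{for all }\mu>0 .
\end{equation}
The profile $U_\mu$ turns this into an equality. Its current and power are
\begin{equation}\label{eq:parametric}
J_\mu=\frac{1}{2(1+\cT_\mu)},\qquad \Pi_\mu=\frac{\cW_\mu}{1+\cT_\mu}.
\end{equation}

To see that these profiles cover all powers, take $\mu<\mu'\le\mu_c$. The two minimisers differ, because $s=0$ on the hump of $U_\mu$ determines $\mu$. Uniqueness then gives
\begin{equation}
\mu\,(\cW_\mu-\cW_{\mu'})<\cT_{\mu'}-\cT_\mu<\mu'(\cW_\mu-\cW_{\mu'}).
\end{equation}
Thus $\cW_\mu$ strictly decreases with $\mu$, while $\cT_\mu$ strictly increases. We have $\cW_{\mu_c}=0$, and Appendix~\ref{app:work} shows that $\cT_\mu\to0$ and $\cW_\mu\to\infty$ as $\mu\to0$. Each $\Pi>0$ therefore equals $\Pi_\mu$ for exactly one $\mu\in(0,\mu_c)$. For $\mu'$ slightly above this value, sufficiently accurate finite-wall versions of $U_{\mu'}$ respect the budget $\Pi$. Their currents approach $J_\mu$ as $\mu'\downarrow\mu$.

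This proves our main result. \textit{For every $\ell>0$ and $\Pi>0$, the maximal current over all admissible potentials is}
\begin{equation}\label{eq:front}
\boxed{\ J_{\max}(\Pi)=\min_{0<\mu\le\mu_c}\frac{1+\mu\Pi}{2\,[1+\Phi(\mu)]}\ }
\end{equation}
\textit{This increasing, concave curve is traced out by Eq.~(\ref{eq:parametric}), and is approached by a thin wall followed by the profile (\ref{eq:optimal}).} Since Eq.~(\ref{eq:bound}) is strict, no potential with bounded force attains it exactly.

We next consider small powers. The flat profile has $\cT[0]=\int_0^\ell dx\,xF=\lambda^2+\lambda\coth\lambda-1$, and so carries the current
\begin{equation}\label{eq:J0}
J_0=\frac{2}{\ell^2+2\ell\coth(\ell/2)} .
\end{equation}
Taking $\mu=\mu_c$ in Eq.~(\ref{eq:front}) gives $J_{\max}\le J_0(1+\mu_c\Pi)$. Conversely, $\Phi(\mu)\le\cT[0]$ gives $J_\mu\ge J_0(1+\mu\Pi_\mu)$. As $\Pi\to0$, the corresponding $\mu$ tends to $\mu_c$, whence
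\begin{equation}
J_{\max}(\Pi)=J_0\,[1+\mu_c\Pi+o(\Pi)] .
\end{equation}
A finite current therefore survives at vanishing power. In physical units, the corresponding speed is $2D_0/[L+2\sigma\coth(L/2\sigma)]$. For $r\to\infty$, it reduces to the speed $2D_0/L$ of the ideal Brownian ratchet of Peskin, Odell and Oster \cite{peskin1993}.

There is no conflict with the second law. Removing the potential at first passage requires monitoring the particle, so the device is an information engine \cite{toyabe2010,parrondo2015}. As in Ref.~\cite{roberts2024}, the cost of this monitoring is not part of $\dot E$.

\section{Energetic cost and efficiency of resetting}\label{sec:efficiency}

We first explain why a sawtooth cannot have efficiency above one. Let $V$ be any concave admissible potential. Using $\rho=j'$ and integrating by parts twice,
\begin{equation}\label{eq:concaveW}
W=-\int_0^\ell dx\,jV'=\int_0^\ell dx\,(V'^2-V'')P\ \ge\ \int_0^\ell dx\,V'^2P ,
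\end{equation}
where $V''$ is a non-positive measure. Moreover, $\ell(\frac12-q)=\int_0^\ell dx\,j=-\int_0^\ell dx\,V'P$. The Cauchy--Schwarz inequality, used as for the Stokes efficiency of molecular motors \cite{wang2002}, gives $\ell^2(\frac12-q)^2\le TW$. By Eq.~(\ref{eq:JE}),
\begin{equation}\label{eq:concave}
\eta\le\frac{T}{1+T}=1-p_D\le1-2J\qquad\text{for concave }V .
\end{equation}
This proves and sharpens the bound $\eta\le1$ stated in Ref.~\cite{roberts2024} for the sawtooth. In particular, the current of a concave potential vanishes with its power.

The foot of a wall is convex, and so escapes this argument. Let $w_{\min}(J)$ be the infimum of the work per step over admissible potentials with current at least $J$. Equation~(\ref{eq:bound}) gives $w_{\min}(J_\mu)\ge2\cW_\mu$, and finite-wall versions of $U_{\mu'}$ with $\mu'\uparrow\mu$ give equality. The optimal work and efficiency at current $J_\mu$ are therefore
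\begin{equation}\label{eq:etamax}
w_{\min}(J_\mu)=2\cW_\mu,\qquad \eta_{\max}(J_\mu)=\frac{\ell^2}{4(1+\cT_\mu)\cW_\mu},
\end{equation}
and $w_{\min}=0$ for $J\le J_0$. At every ring length, $\eta_{\max}$ diverges as the current decreases to $J_0$.

A finite barrier suffices to exceed unit efficiency. For $\ell=4$, take a symmetric triangular barrier of height $10$ on $[0,0.1]$, with $V=0$ elsewhere. The estimates in Appendix~\ref{app:wall} show that this potential has $\eta>2$.

Although Eq.~(\ref{eq:etamax}) is exact, an elementary approximation is more revealing. Define
\begin{equation}
u=\frac{\ell J}{1-2J},\qquad \Omega(J)=\max\Big\{0,\ u\ell-\ln\Big(1+\frac1u\Big)\Big\}.
\end{equation}
For a profile, $u=\ell/(2\cT)$ is the mean speed during the resetting phase. Appendix~\ref{app:work} proves that, \textit{for all $\ell>0$ and $0<J<1/2$,}
\begin{equation}\label{eq:uniform}
\Omega(J)-6\ \le\ w_{\min}(J)\ \le\ \Omega(J)+1 .
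\end{equation}
By contrast, Eq.~(\ref{eq:concave}) says that concave potentials need $w\ge u\ell$, the work of dragging the particle over one period at speed $u$. The logarithm in $\Omega$ is the saving available from other shapes. It reflects the localisation of the particle near the origin, which lets the potential rise to a hump in a region where the particle is seldom found at activation.

Two limits illustrate the gain over the sawtooth. First, let $J\to1/2$ at fixed $\ell$. Equation~(\ref{eq:uniform}) shows that the minimal power is
\begin{equation}
\dot E_{\min}=\frac{\ell^2J^2}{1-2J}+O(1).
\end{equation}
Expanding the ideal-sawtooth expressions of Ref.~\cite{roberts2024} for large $\kappa$ gives $1-2J\simeq[\ell^2+2\ell\coth(\ell/2)]/(2\kappa)$ and $\dot E\simeq\kappa/2$. To sustain the same current, the ideal sawtooth therefore needs more power than the optimum by the asymptotic factor
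\begin{equation}
1+\frac2\ell\coth\frac\ell2 ,
\end{equation}
which exceeds five at $\ell=1$ and diverges as $\ell\to0$.

Second, fix $L$, $D_0$ and a work budget $w_0>1$ per step, and let $r\to\infty$. The physical speed $v$ satisfies $vL/D_0=\ell^2J$. By Eq.~(\ref{eq:uniform}), currents with $\Omega=0$ are within the budget, whereas those with $\Omega>w_0+6$ are not. For any constant $C$, the solution of $y-\ln(1+\ell/y)=C$ is $y=\ln\ell-\ln\ln\ell+O(1)$. Putting $y=u\ell$ and using $\ell^2J=y/(1+2y/\ell^2)$, we obtain
\begin{equation}\label{eq:log}
v_{\max}=\frac{D_0}{L}\big[\ln\ell-\ln\ln\ell+O(1)\big],\qquad \ell=L\sqrt{r/D_0}.
\end{equation}
Under the same budget, every concave potential has $v\le w_0D_0/L$. The advantage of the optimal shape over every sawtooth thus grows without bound as resetting becomes more frequent.

\section{Conclusion}\label{sec:conclusion}

We have determined the maximal current of ratchet-mediated resetting over all admissible potentials, at every power and ring length, Eq.~(\ref{eq:front}). The optimal potential combines a thin wall, which sets the direction of motion, with a single hump, Eq.~(\ref{eq:optimal}), which speeds up the return. Unit efficiency is a barrier for concave potentials, Eq.~(\ref{eq:concave}), but not for the resetting protocol itself. The minimal work per step is given exactly by Eq.~(\ref{eq:etamax}), and to within a few $k_BT$ by Eq.~(\ref{eq:uniform}).

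Several extensions remain open. The comparison (\ref{eq:comparison}) uses the hyperbolic form of $\rho$, so the best position of the wall may change under a load or for non-exponential activation times. A bound on the available force would limit the quality of the wall; Appendix~\ref{app:wall} estimates the resulting loss but does not find the constrained optimum. Finally, including the cost of detecting the particle would allow a thermodynamic efficiency to be optimised.

\appendix

\section{Walls of finite height and width}\label{app:wall}

In this appendix, we approximate a profile $U$ by admissible potentials. Let $M=\max U$, and take $\epsilon$ small enough that $2\epsilon<\ell$ and $H=3\ln(1/\epsilon)>M$. Let $V$ rise linearly from $0$ to $H$ on $[0,\epsilon]$, fall linearly to $U(2\epsilon)$ on $[\epsilon,2\epsilon]$, and equal $U$ afterwards.

The rising part alone contributes $\epsilon(e^H-1)/H$ to $\int_0^\ell dx\,e^V$. Equation~(\ref{eq:P}) therefore gives
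\begin{equation}
q\le F(2\epsilon)+\frac{\lambda e^MH}{\epsilon(e^H-1)}=O(\epsilon).
\end{equation}
For $x\le\epsilon$, the second form of $P$ gives $P\le q\epsilon$. For $\epsilon\le x\le2\epsilon$, we have $V(y)-V(x)\le M$ whenever $y\ge x$, so the first form gives $P\le\lambda e^M$. For $x\ge2\epsilon$, it gives $P=Be^{-U}+O(\epsilon)$. Consequently,
\begin{equation}
q=O(\epsilon),\qquad T=\cT[U]+O(\epsilon),\qquad W=\cW[U]+O\big(\epsilon\ln(1/\epsilon)\big),
\end{equation}
and $J$, $\dot E$ and $w$ converge to the values of the profile.

For the example in Section~\ref{sec:efficiency}, we have $\ell=4$, $U=0$, $\epsilon=0.05$ and $H=10$. Here $\rho\le\frac12\coth2<0.52$, so $F(x)\le0.52x$ and $W<0.26$. The barrier is symmetric about $x=\epsilon$ and contributes more than $220$ to $\int dx\,e^V$. Hence $q<0.52\epsilon+2/220<0.036$. The pointwise estimates above give $P(x)\le\int_x^\ell dy\,F$, so $1+T\le1+\cT[0]<6.08$. It follows that
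\begin{equation}
\eta=\frac{\ell^2(\frac12-q)^2}{(1+T)W}>\frac{16\times0.464^2}{6.08\times0.26}>2 .
\end{equation}

\section{Comparison with a wall at the origin}\label{app:comparison}

In this appendix, we prove Eq.~(\ref{eq:comparison}). Let $V$ be admissible with $J>0$, so that $0<q<1/2$. Define $x_s\in(0,\lambda)$ by $F(x_s)=q$, and set $b=\lambda-x_s$ and $n=\ell-x_s=\lambda+b$. Equation~(\ref{eq:rho}) gives
\begin{equation}
1-2q=\frac{\sinh b}{\sinh\lambda},\qquad F(x+x_s)-q=(1-2q)F_b(x),\qquad F_b(x)=\frac12+\frac{\sinh(x-b)}{2\sinh b}.
\end{equation}
Note that $F_\lambda=F$ and $F_b=\frac12(1-\cosh x+\coth b\,\sinh x)$. Since $\coth b>\coth\lambda$, we have
\begin{equation}\label{eq:Fb}
F_b(x)\ge F(x),\qquad F_b'(x)\ge\rho(x)\qquad(0\le x\le n).
\end{equation}

Define the profile by $U(x)=V(x+x_s)$ on $[0,n]$ and $U=0$ on $[n,\ell]$. Because $V\ge0$,
\begin{equation}
W\ge\int_{x_s}^\ell dx\,\rho V=(1-2q)\int_0^n dx\,F_b'U\ge(1-2q)\,\cW[U],
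\end{equation}
which proves the second inequality in Eq.~(\ref{eq:comparison}).

For the first, we use $T\ge\int_{x_s}^\ell dx\,P$, insert the first form of $P$, and exchange the integrals. With $A$ and $g$ defined from $U$ by Eq.~(\ref{eq:AB}), this gives
\begin{equation}\label{eq:Tlower}
\frac{1+T}{1-2q}\ge\frac{\sinh\lambda}{\sinh b}+\int_0^n dx\,F_b\,g .
\end{equation}
Let $c=n-A(n)\in[0,n)$. Since $U\ge0$, we have $g\ge A$ and $A'\le1$. Therefore $g\ge\max\{0,x-c\}$ on $[0,n]$, while $g=x-c$ on $[n,\ell]$. We subtract $1+\cT[U]=1+\int_0^\ell dx\,Fg$ from Eq.~(\ref{eq:Tlower}). On $[0,n]$, the coefficient $F_b-F$ of $g$ is non-negative, so we may replace $g$ by its lower bound. The result is
\begin{equation}\label{eq:Hdiff}
\frac{1+T}{1-2q}-1-\cT[U]\ge R(b)-R(\lambda),\qquad
R(\beta)=\frac{\sinh\lambda}{\sinh\beta}+\int_c^{\lambda+\beta}dx\,(x-c)F_\beta(x).
\end{equation}

It remains to show that $R$ strictly decreases on $[b,\lambda]$ at fixed $c$. Set $d=\lambda+\beta-c\in(0,2\lambda]$. Evaluating the integral,
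\begin{equation}
R(\beta)=\frac{d^2}{4}+\frac{N}{2\sinh\beta},\qquad N=d\cosh\lambda+\sinh\lambda+\sinh(\lambda-d).
\end{equation}
Since $|\lambda-d|\le\lambda$, we have $N>0$. Differentiating and using $\coth\beta>1$,
\begin{align}
2\sinh\beta\;R'(\beta)&=d\sinh\beta+\cosh\lambda-\cosh(\lambda-d)-N\coth\beta\nonumber\\
&<d\,(\sinh\beta-\cosh\lambda)+\big(e^{-\lambda}-e^{\lambda-d}\big)<0 .
\end{align}
The right-hand side of Eq.~(\ref{eq:Hdiff}) is thus positive. Together with Eq.~(\ref{eq:JE}), this completes the proof.

\section{Existence and shape of the optimal profile}\label{app:shape}

In this appendix, we first construct a solution of Eq.~(\ref{eq:KKT}). At fixed $A$ and $B$, the quantity $s=\mu\rho+FAe^U-Be^{-U}$ increases with $U$. Conditions (\ref{eq:KKT}) are therefore equivalent to
\begin{equation}\label{eq:shoot}
e^U=\max\left\{1,\ \frac{2B_+}{\mu\rho+\sqrt{\mu^2\rho^2+4FAB_+}}\right\},\qquad A'=e^{-U},\qquad B'=-Fe^U,
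\end{equation}
with $A(0)=B(\ell)=0$ and $B_+=\max\{B,0\}$.

We solve this system from the initial values $A(0)=0$ and $B(0)=B_0\ge0$. Its right-hand side is locally Lipschitz for $A\ge0$. Also, $0<A'\le1$ and $-1-kB_+\le B'\le0$, where $k=1/[\mu\rho(\lambda)]$. The solution hence exists on $[0,\ell]$ and is continuous in $B_0$ and $\mu$. For $B_0=0$, we find $B(\ell)=-\lambda$. For $B_0>(e^{k\ell}-1)/k$, Gr\"onwall's inequality gives $B(\ell)>0$. Some intermediate value therefore yields $B(\ell)=0$, and Eq.~(\ref{eq:shoot}) then defines a Lipschitz profile $U_\mu$ that vanishes near $\ell$.

This value of $B_0$ is unique because the minimiser is unique. It is locally bounded in $\mu$, and limits of solutions are solutions, so it is continuous in $\mu$. The same follows for $U_\mu$ in the uniform norm, and hence for $\cT_\mu$ and $\cW_\mu$.

We now determine the shape. Derivatives below are understood almost everywhere. Differentiating $s$ with the help of Eq.~(\ref{eq:gprime}) gives
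\begin{equation}\label{eq:K}
(P+Fg)\,U'-s'=K,\qquad K=\mu\big(\tfrac12-F\big)-2F-\rho g .
\end{equation}
Where $U>0$, we have $s=0$, and where $U=0$, we have $U'=0$. Thus $U'=\chi K$, where $\chi=1/(P+Fg)\le1/(\mu\rho)$ on the first set and $\chi=0$ on the second.

Let $\theta=\tanh(\lambda-x)$, so that $\frac12-F=\rho\theta$. Differentiating $K$ gives $K'=-(\mu+3)\rho+\theta\rho g-\chi\rho gK$. Substituting $\rho g=\mu\rho\theta-2F-K$ in the middle term, we obtain
\begin{equation}\label{eq:Kprime}
K'+(\theta+\chi\rho g)K=-\big[3+\mu(1-\theta^2)\big]\rho-2\theta F .
\end{equation}
The right-hand side is negative on $[0,\lambda]$, so $K$ times a positive integrating factor strictly decreases there. Furthermore, $K(0)=\mu/2>0$, and $K<0$ on $[\lambda,\ell]$ by its definition. Hence $K$ changes sign exactly once, at some $x_p\in(0,\lambda)$.

Consider $Z=U-s$, which is positive precisely where $U$ is. By Eq.~(\ref{eq:K}), $Z'=\chi K$ where $U>0$ and $Z'=K$ where $U=0$. So $Z$ strictly increases up to $x_p$ and strictly decreases afterwards. The set on which $U>0$ is therefore empty or a single interval, and in the latter case $U$ peaks at $x_p$. Equations~(\ref{eq:optimal}) and (\ref{eq:matching}) follow as in the main text. When $x_1=0$, the condition $F_0=0$ comes from $A(0)=0$.

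Conversely, suppose that $x_1$, $x_2$ and $F_0$ solve Eq.~(\ref{eq:matching}), with $g$ and $U$ from Eq.~(\ref{eq:optimal}) positive on $(x_1,x_2)$. Extend $U$ by zero. On $(x_1,x_2)$, the functions $A=ge^{-U}$ and $B=\mu(F-F_0)/A$ satisfy $A'=e^{-U}$ and $B'=-Fe^U$. The matching conditions ensure that they coincide with those of Eq.~(\ref{eq:AB}), so $s=0$ on $[x_1,x_2]$. Equations~(\ref{eq:K}) and (\ref{eq:Kprime}) then hold as before, and $K$ has a single zero $x_p$. Since $U$ falls to zero at $x_2$, we have $x_2>x_p$. Likewise, $x_1<x_p$ if $x_1>0$. Outside the hump, $s'=-K$ now implies $s\ge0$. Thus Eq.~(\ref{eq:KKT}) holds, and the solution is the unique minimiser.

\section{Uniform bounds on the work}\label{app:work}

In this appendix, we prove Eq.~(\ref{eq:uniform}), beginning with the upper bound. Let $m>0$ satisfy $(1+m)\ln(1+m)\le\ell$, set $x_0=\ln(1+m)$, and take the profile
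\begin{equation}\label{eq:trial}
U(x)=\frac{\ell-x}{m}-\Big(1+\frac1m\Big)\max\{0,x_0-x\}.
\end{equation}
It rises with slope $1$ up to $x_0$ and then falls with slope $-1/m$. The condition on $m$ ensures $U(0)\ge0$. Equation~(\ref{eq:gprime}) gives $g=\min\{e^x-1,m\}$, so $\cT<m\lambda$ and the current exceeds $1/(2+m\ell)$. Using $F\ge(1-e^{-x})/2$,
\begin{equation}\label{eq:trialW}
2\cW=\frac\ell m-2\Big(1+\frac1m\Big)\int_0^{x_0}dx\,F\ \le\ \frac\ell m-\Big(1+\frac1m\Big)\ln(1+m)+1 .
\end{equation}
For a target current $J$, choose $m=1/u$ if this is allowed. Then $1/(2+m\ell)=J$ and $2\cW\le\Omega(J)+1$. Otherwise, choose the smaller $m$ for which $(1+m)\ln(1+m)=\ell$. The current is then still above $J$, and $2\cW\le1$. In both cases, Appendix~\ref{app:wall} yields the upper bound.

For the lower bound, let $U$ be any profile and let $0<m\le\lambda$. Set $x_*=\ell-m$, and define $G=F$ on $[0,x_*]$ and $G=F(x_*)(\ell-x)/m$ on $[x_*,\ell]$. Then $G(0)=G(\ell)=0$ and $G'\le\rho$. Put $\psi=\ln(g/m)$, so that $U'=\psi'-1/g$. Since $U\ge0$,
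\begin{equation}
\cW\ge\int_0^\ell dx\,G'U=\int_0^\ell dx\,\Big(\frac Gg+G'\psi\Big).
\end{equation}
The boundary terms vanish because $g\sim x$ and $G=O(x)$ near the origin. Hence
\begin{equation}\label{eq:dual}
\cT+m^2\cW\ge m\int_0^\ell dx\,\big(Fe^\psi+Ge^{-\psi}+mG'\psi\big).
\end{equation}

On $[x_*,\ell]$, the integrand is at least $F(x_*)(e^\psi-\psi)\ge\frac12$. On $[0,x_*]$, it equals $F(2\cosh\psi+z\psi)$ with $z=m\rho/F$. The bracket is smallest at $\psi=-\operatorname{arsinh}(z/2)\ge-\ln(1+z)$, and so is at least $2-z\ln(1+z)$. With $\int_0^{x_*}dx\,F\ge\lambda-m$, Eq.~(\ref{eq:dual}) becomes
\begin{equation}\label{eq:dual2}
\cT+m^2\cW\ge m\ell-\tfrac32m^2-m^2I,\qquad I=\int_0^{x_*}dx\,\rho\ln\Big(1+\frac{m\rho}{F}\Big).
\end{equation}

We split $I$ at $\lambda$. On $[0,\lambda]$, we use $2m\rho\le k$, where $k=m\coth\lambda\le m+1$. Changing variable to $F$, this part is at most
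\begin{equation}
\int_0^{1/2}dF\,\ln\Big(1+\frac{k}{2F}\Big)=\tfrac12\Big[\ln(1+k)+k\ln\Big(1+\frac1k\Big)\Big]\le\tfrac12\big[\ln(1+m)+\ln2+1\big].
\end{equation}
On $[\lambda,x_*]$, we have $m\rho(x)\le m\rho(m)\le F(m)\le\frac12\le F(x)$, so the remaining part is at most $\frac12\ln2$.

We now choose $m=2\cT/\ell$ in Eq.~(\ref{eq:dual2}), obtaining
\begin{equation}\label{eq:lower}
2\cW\ge\frac\ell m-\ln(1+m)-4-2\ln2,\qquad m=\frac{2\cT}{\ell}.
\end{equation}
If this $m$ exceeds $\lambda$, the inequality holds trivially because its right-hand side is negative. An admissible potential with current at least $J$ is dominated, by Eq.~(\ref{eq:comparison}), by a profile with $m<1/u$. The right-hand side of Eq.~(\ref{eq:lower}) decreases with $m$, and $4+2\ln2<6$. Together with $w\ge0$, this proves the lower bound in Eq.~(\ref{eq:uniform}).

Finally, for small $\mu$, the profile (\ref{eq:trial}) with $m=\sqrt\mu$ gives $\cT_\mu\le\Phi(\mu)\le\ell\sqrt\mu$. Thus $\cT_\mu\to0$ as $\mu\to0$, and Eq.~(\ref{eq:lower}) implies $\cW_\mu\to\infty$, as used in Section~\ref{sec:current}.

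\end{document}
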